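\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pv}{\mathop{\rm p.v.}}
\newcommand{\MC}{\mathring M^{2,2}_{\mathcal C}}

\begin{document}

\title{A short proof of global existence for the Navier-Stokes equations in weighted spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bradshaw, Kukavica, and Tsai that the three-dimensional Navier-Stokes equations have a global local energy solution for every divergence-free datum in $\MC$, that is, whenever the initial energy in the ball of radius $R$ is $o(R^2)$. The a~priori bound comes from a downward induction on the radius. A finite energy solution satisfies the bound on all large balls, and the local energy inequality carries it inward with the same constant. No Gr\"onwall or continuity argument, cube-by-cube pressure estimate, or theory of Muckenhoupt weights is needed.
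\end{abstract}

\section{Introduction}

We consider the Cauchy problem for the Navier-Stokes equations
\begin{equation}\label{eq.NSE}
\begin{split}
&\partial_t u-\Delta u+u\cdot\nabla u+\nabla p=0,\\
&\nabla\cdot u=0
\end{split}
\end{equation}
on $\R^3\times(0,\infty)$, for a velocity $u$ and a pressure $p$, with a divergence-free datum $u_0$ whose energy may be infinite.

For data of finite energy, global weak solutions go back to Leray \cite{leray}. Lemari\'e-Rieusset \cite{LR} treated uniformly locally square integrable data by working with the local energy inequality in place of the global one; see also \cite{KiSe}. We use the version of his solution class adopted in \cite{BK1,BKT}, which asks for no uniformity in space. Throughout, $B_R$ is the ball of radius $R$ about the origin, repeated indices are summed, and $K_{ij}(y)=\partial_i\partial_j(4\pi|y|)^{-1}$ for $y\ne0$. If $Q$ is a cube with center $x_Q$, then $Q^*$ and $Q^{**}$ are its dilates about $x_Q$ by the factors $4/3$ and $5/3$.

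\begin{definition}[Local energy solutions]\label{def.les}
Let $u_0\in L^2_\loc(\R^3)$ be divergence-free. We call $(u,p)$ a local energy solution on $\R^3\times(0,\infty)$ with datum $u_0$ if, for all finite $R,T>0$,
\begin{enumerate}
\item $u\in L^\infty(0,T;L^2(B_R))$ and $\nabla u\in L^2(B_R\times(0,T))$,
\item $p\in L^{3/2}_\loc(\R^3\times(0,T))$, and \eqref{eq.NSE} holds in the sense of distributions,
\item $u(t)\to u_0$ in $L^2(B_R)$ as $t\to0^+$,
\item every non-negative $\phi\in C_0^\infty(\R^3\times(0,T))$ satisfies
\begin{equation}\label{eq.LEI}
2\iint|\nabla u|^2\phi\le\iint|u|^2(\partial_t\phi+\Delta\phi)+\iint(|u|^2+2p)\,u\cdot\nabla\phi,
\end{equation}
\item $t\mapsto u(t)$ is weakly continuous from $[0,T)$ to $L^2(B_R)$,
\item to each cube $Q$ there corresponds $p_Q\in L^{3/2}(0,T)$ such that, on $Q^*\times(0,T)$,
\begin{equation}\label{eq.expansion}
\begin{split}
p(x,t)-p_Q(t)={}&-\frac13|u(x,t)|^2+\pv\int_{Q^{**}}K_{ij}(x-y)(u_iu_j)(y,t)\,dy\\
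&+\int_{\R^3\setminus Q^{**}}\bigl(K_{ij}(x-y)-K_{ij}(x_Q-y)\bigr)(u_iu_j)(y,t)\,dy.
\end{split}
\end{equation}
\end{enumerate}
\end{definition}

Global existence was proved by Bradshaw and Tsai \cite{BT8} when the energy in balls of radius $R$ is $o(R^2)$ uniformly in the center, and by Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL} when $(1+|x|)^{-1}u_0\in L^2$. Both classes lie in a space for which Bradshaw and Kukavica \cite{BK1} obtained local existence, following two-dimensional work of Basson \cite{Basson}. To describe it, let $S_0=[-2,2]^3$, and for $n\ge1$ let $S_n$ be the closure of $[-2^{n+1},2^{n+1}]^3\setminus[-2^n,2^n]^3$. Each $S_n$ is tiled by at most $64$ cubes of side $2^n$, and $\mathcal C$ denotes the family of all these cubes.

\begin{definition}\label{def.space}
A function $f\in L^2_\loc(\R^3)$ belongs to $\MC$ if $|Q|^{-2/3}\int_Q|f|^2\to0$ as $|Q|\to\infty$ with $Q\in\mathcal C$.
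\end{definition}

We measure the size of the data at scales above $r>0$ by
\[
N_r(f)=\sup_{R\ge r}\frac1{R^2}\int_{B_R}|f|^2\,dx .
\]
The purpose of this paper is to give a simpler proof of the main theorem of Bradshaw, Kukavica, and Tsai \cite{BKT}, together with the bound that accompanies it there (see Remark~\ref{rem.norms}).

\begin{theorem}[Global existence]\label{thm.main}
For every divergence-free $u_0\in\MC$, the system \eqref{eq.NSE} has a local energy solution $(u,p)$ on $\R^3\times(0,\infty)$ with datum $u_0$. Moreover, with absolute constants $c,C>0$,
\begin{equation}\label{eq.bound}
\int_{B_R}|u(t)|^2+2\int_0^t\!\int_{B_R}|\nabla u|^2\le CN_r(u_0)R^2
\end{equation}
whenever $R\ge r>0$ and $0\le t\le c/(r^{-2}+N_r(u_0)^2)$.
\end{theorem}

The proof in \cite{BKT} estimates the pressure on each cube of a family of covers derived from $\mathcal C$. It then takes a supremum over the cubes, absorbs a gradient term, and applies a nonlinear Gr\"onwall lemma. The approximation of the data and much of the limit passage are drawn from \cite{BK1}. A second proof, which also covers the MHD system, is due to Fern\'andez-Dalgo and Jarr\'in \cite{FJ}. They work with centered balls, bound the Riesz transforms on local Morrey spaces by means of Muckenhoupt weights and real interpolation, and derive a nonlinear integral inequality for $N_1(u(t))$. The extension to intermediate spaces in \cite{BCT} also rests on a Gr\"onwall argument, and local existence for more general covers is studied in \cite{BKO}.

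We argue in the radius instead of in time. The solution is a limit of finite energy solutions, and for each of these the desired bound holds on all sufficiently large balls, simply because the total energy is finite. The energy flux into $B_R$, including its nonlocal part, is controlled by the energies in the balls of radius at least $2R$. Under the smallness conditions of Theorem~\ref{thm.apriori}, the bound on those balls gives the \emph{same} bound on $B_R$. The total energy affects only the number of steps in this induction, and so it does not appear in the result. In each step the flux is estimated by quantities that are already known, so nothing has to be absorbed and no inequality in time has to be solved. The rest of the proof is also short: one pressure inequality serves for both the a~priori bound and the limit, and the data are truncated by an explicit formula.

Downward induction on truncated energies is the method of Ladyzhenskaya and Solonnikov \cite{LS} for steady flows in channels; see \cite{DP} for a version with nonlocal terms. Inductions over shrinking balls are also familiar from local regularity theory \cite{CKN,LeSh}. We have not seen the method applied to the present problem. Centered balls and the unrenormalized pressure $R_iR_j(u_iu_j)$ appear in \cite{FJ}, and the splitting of the pressure into near and far parts is standard. Approximations that agree with $u_0$ on large balls are used in \cite{BKO}, where they are built with the Bogovski\u\i\ operator. We build them with the classical formula from the Poincar\'e lemma.

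The only result on the Navier-Stokes equations that we quote is the existence of suitable Leray solutions for $L^2$ data, stated as Theorem~\ref{thm.leray}. We do not revisit the eventual regularity theorem of \cite{BKT}.

Section~\ref{sec.data} deals with the initial data, Section~\ref{sec.apriori} contains the induction, and Section~\ref{sec.construction} completes the proof of Theorem~\ref{thm.main}. The letter $C$ denotes absolute constants. We fix $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and write $\chi_R(x)=\chi(x/R)$.

\section{The space of initial data}\label{sec.data}

The cubes enter the proof only through the following observation, which is part of \cite[Lemma~2.1]{BKT}.

\begin{lemma}\label{lem.init}
If $f\in\MC$, then $N_r(f)$ is finite for every $r>0$ and tends to $0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
By assumption, $\epsilon_j=4^{-j}\int_{S_j}|f|^2\to0$. If $2^n\le R<2^{n+1}$ with $n\ge0$, then $B_R\subset S_0\cup\dots\cup S_n$. Hence $R^{-2}\int_{B_R}|f|^2\le\sum_{j=0}^n4^{j-n}\epsilon_j$, which tends to $0$ as $n\to\infty$.
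\end{proof}

\begin{remark}\label{rem.norms}
The converse holds because a cube of $\mathcal C$ with side $\ell$ lies in $B_{4\ell}$. Let $\mathcal C_n$ be obtained from $\mathcal C$ by merging $S_0,\dots,S_{n-1}$ into one cube. The same two inclusions show that $\sup_{Q\in\mathcal C_n}|Q|^{-2/3}\int_Q|f|^2$ is comparable to $N_{2^n}(f)$, uniformly in $n$. Thus \eqref{eq.bound} with $r=2^n$ is the bound in $M^{2,2}_{\mathcal C_n}$ stated in \cite{BKT}.
\end{remark}

Next we truncate the data, with control on all centered balls at once.

\begin{lemma}\label{lem.approx}
Let $u_0\in L^2_\loc(\R^3)$ be divergence-free. For each $k\in\N$ there is a divergence-free $u_0^k\in L^2(\R^3)$ such that $u_0^k=u_0$ on $B_k$ and
\[
\|u_0^k\|_{L^2(B_R)}\le C\|u_0\|_{L^2(B_R)}\qquad\text{for all }R>0.
\]
\end{lemma}

\begin{proof}
Set $h(x)=\int_0^1s\,u_0(sx)\,ds$. By Minkowski's inequality,
\begin{equation}\label{eq.h}
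\|h\|_{L^2(B_R)}\le\int_0^1s^{-1/2}\|u_0\|_{L^2(B_{sR})}\,ds\le2\|u_0\|_{L^2(B_R)}.
\end{equation}
If $u_0$ is smooth, then $\nabla\cdot h=0$, and so
\[
\nabla\times(h\times x)=2h+x\cdot\nabla h=\int_0^1\partial_s\bigl(s^2u_0(sx)\bigr)\,ds=u_0 .
\]
By mollification and \eqref{eq.h}, the identity $\nabla\times(h\times x)=u_0$ holds in general in the sense of distributions. Now take
\[
u_0^k=\nabla\times\bigl(\chi_k\,(h\times x)\bigr)=\chi_ku_0+\nabla\chi_k\times(h\times x).
\]
This field is divergence-free, has compact support, and equals $u_0$ on $B_k$. Since $|x||\nabla\chi_k(x)|\le C$, we have $|u_0^k|\le|u_0|+C|h|$, and \eqref{eq.h} gives the estimate.
\end{proof}

\section{A priori bounds}\label{sec.apriori}

We need bounds only for the following classical solutions of finite energy. They are due to Leray \cite{leray}; for the local energy inequality see \cite[Appendix]{CKN} and the books \cite{LR2,Tsai}. Here $R_i$ are the Riesz transforms.

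\begin{theorem}[Suitable Leray solutions]\label{thm.leray}
For every divergence-free $v_0\in L^2(\R^3)$ there is a distributional solution $(v,q)$ of \eqref{eq.NSE} on $\R^3\times(0,\infty)$, with $q=R_iR_j(v_iv_j)$, which satisfies \eqref{eq.LEI}. The map $v\colon[0,\infty)\to L^2(\R^3)$ is weakly continuous, $v(0)=v_0$, and
\begin{equation}\label{eq.global}
\|v(t)\|_{L^2}^2+2\int_0^t\|\nabla v\|_{L^2}^2\le\|v_0\|_{L^2}^2\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

Weak continuity and \eqref{eq.global} imply that $v(t)\to v_0$ in $L^2$ as $t\to0^+$. Test \eqref{eq.LEI} with $\chi_R(x)$ times smooth approximations of the indicator function of $(s,t)$, and let $s\to0^+$. This gives
\begin{equation}\label{eq.local}
\begin{split}
&\int|v(t)|^2\chi_R+2\int_0^t\!\int|\nabla v|^2\chi_R\\
&\qquad\le\int|v_0|^2\chi_R+\int_0^t\!\int\bigl(|v|^2\Delta\chi_R+(|v|^2+2q)\,v\cdot\nabla\chi_R\bigr)
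\end{split}
\end{equation}
for almost every $t>0$, and then for every $t>0$ by weak continuity.

\subsection{Pressure estimate}

For a matrix-valued function $f=(f_{ij})$, let
\[
Gf(x)=-\frac13f_{ii}(x)+\pv\int_{\R^3}K_{ij}(x-y)f_{ij}(y)\,dy .
\]
By the Calder\'on-Zygmund theorem \cite[Chapter~II]{Stein}, $Gf$ exists almost everywhere if $f\in L^1(\R^3)$, and $G$ is bounded on $L^{3/2}(\R^3)$, where $Gf=R_iR_jf_{ij}$. In particular, $q=G(v\otimes v)$ in Theorem~\ref{thm.leray}.

\begin{lemma}\label{lem.pressure}
Suppose that $\int_{B_s}|f|\le\delta s^2$ for all $s\ge\rho$. Then $Gf$ exists almost everywhere in $\R^3$, and
\[
\|Gf\|_{L^{3/2}(B_R)}\le C\|f\|_{L^{3/2}(B_\rho)}+\frac{C\delta R^2}{\rho}\qquad\text{for }0<R\le\frac\rho2 .
\]
\end{lemma}

\begin{proof}
Fubini's theorem gives
\begin{equation}\label{eq.tail}
\int_{|y|>\rho}\frac{|f(y)|}{|y|^3}\,dy\le3\int_\rho^\infty\frac1{s^4}\int_{B_s}|f|\,dy\,ds\le\frac{3\delta}\rho .
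\end{equation}
For $|x|\le\rho/2$ and $|y|\ge\rho$ we have $|K_{ij}(x-y)|\le C|y|^{-3}$. Hence $|G(f1_{B_\rho^c})|\le C\delta/\rho$ on $B_{\rho/2}$. The Calder\'on-Zygmund theorem applies to $f1_{B_\rho}$, and the estimate follows. Since $\rho$ may be increased, $Gf$ exists almost everywhere in $\R^3$.
\end{proof}

\subsection{Main estimate}

Let $(v,q)$ be as in Theorem~\ref{thm.leray}, fix $T>0$, and set
\[
E(R)=\sup_{0\le t\le T}\left(\int_{B_R}|v(t)|^2+2\int_0^t\!\int_{B_R}|\nabla v|^2\right).
\]
We first bound the cubic terms on a ball by the energies in the larger balls.

\begin{lemma}\label{lem.cubic}
If $T\le\rho^2$ and $E(s)\le\delta s^2$ for all $s\ge\rho$, then
\[
\int_0^T\!\int_{B_\rho}\bigl(|v|^3+|q|^{3/2}\bigr)\le CT^{1/4}\delta^{3/2}\rho^3 .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem.pressure} with the radii $\rho$ and $2\rho$, and then the Gagliardo-Nirenberg inequality
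$\|v\|_{L^3}^3\le C\|v\|_{L^2}^{3/2}\|\nabla v\|_{L^2}^{3/2}+C\rho^{-3/2}\|v\|_{L^2}^3$ on $B_{2\rho}$. For almost every $t\in(0,T)$ we obtain
\begin{align*}
\int_{B_\rho}\bigl(|v|^3+|q|^{3/2}\bigr)
&\le C\int_{B_{2\rho}}|v|^3+C(\delta\rho)^{3/2}\\
&\le C(\delta\rho^2)^{3/4}\|\nabla v\|_{L^2(B_{2\rho})}^{3/2}+C(\delta\rho)^{3/2}.
\end{align*}
By H\"older's inequality, the integral over $(0,T)$ is at most $CT^{1/4}(\delta\rho^2)^{3/2}+CT(\delta\rho)^{3/2}$. Since $T\le T^{1/4}\rho^{3/2}$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm.apriori}
There is an absolute constant $c_0\in(0,1]$ with the following property. If $r,\delta>0$ satisfy
\[
N_r(v_0)\le\frac\delta8\qquad\text{and}\qquad T\le c_0\min\{r^2,\delta^{-2}\},
\]
then $E(R)\le\delta R^2$ for all $R\ge r$.
\end{theorem}

\begin{proof}
Call a radius $R$ \emph{good} if $E(R)\le\delta R^2$. By \eqref{eq.global}, all sufficiently large radii are good.

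Suppose that $R\ge r$ and that every radius $s\ge2R$ is good. By \eqref{eq.local}, Young's inequality, and Lemma~\ref{lem.cubic} with $\rho=2R$,
\begin{align*}
E(R)&\le\int_{B_{2R}}|v_0|^2+\frac{CT}{R^2}E(2R)+\frac CR\int_0^T\!\int_{B_{2R}}\bigl(|v|^3+|q|^{3/2}\bigr)\\
&\le\left(\frac12+C_1\frac T{R^2}+C_1(T\delta^2)^{1/4}\right)\delta R^2,
\end{align*}
where $C_1$ is absolute. Choose $c_0$ so that $C_1(c_0+c_0^{1/4})\le1/2$. Then $R$ is good.

Consequently, if all radii in $[\rho,\infty)$ are good, so are all radii in $[\max\{r,\rho/2\},\infty)$. Finitely many such steps reach $r$.
\end{proof}

\section{Construction of global solutions}\label{sec.construction}

It remains to pass to the limit along the truncated data.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We may assume that $u_0\ne0$. Let $u_0^k$ be given by Lemma~\ref{lem.approx}, so that $N_r(u_0^k)\le C_2N_r(u_0)$ for all $k$ and $r$, with $C_2$ absolute. Let $(u^k,p^k)$ be a solution from Theorem~\ref{thm.leray} with datum $u_0^k$. Put
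\[
\delta_r=8C_2N_r(u_0)>0,\qquad T_r=c_0\min\{r^2,\delta_r^{-2}\}.
\]
By Lemma~\ref{lem.init}, $T_r\to\infty$ as $r\to\infty$. Theorem~\ref{thm.apriori} gives, for every $k$,
\begin{equation}\label{eq.uniform}
\int_{B_R}|u^k(t)|^2+2\int_0^t\!\int_{B_R}|\nabla u^k|^2\le\delta_rR^2,\qquad R\ge r,\quad0\le t\le T_r .
\end{equation}

\medskip\noindent\emph{The velocity.}
Any cylinder $B_R\times(0,T)$ lies in $B_r\times(0,T_r)$ for large $r$. By \eqref{eq.uniform}, $u^k$ is therefore bounded in $L^\infty(0,T;L^2(B_R))\cap L^2(0,T;H^1(B_R))$, and hence in $L^{10/3}(B_R\times(0,T))$. By Lemma~\ref{lem.cubic}, $p^k$ is bounded in $L^{3/2}(B_R\times(0,T))$. It follows that
\[
\partial_tu^k=\nabla\cdot(\nabla u^k-u^k\otimes u^k-p^kI)
\]
is bounded in $L^{3/2}(0,T;W^{-1,3/2}(B_R))$. In particular, the functions $t\mapsto\int u^k(t)\cdot w$ are equicontinuous on $[0,T]$ for $w\in C_0^\infty(B_R)$, and by density for $w\in L^2(B_R)$. Also, $u^k$ is precompact in $L^2(B_R\times(0,T))$ by the Aubin-Lions lemma \cite{Simon}, and thus in $L^3(B_R\times(0,T))$ by the $L^{10/3}$ bound. The Arzel\`a-Ascoli theorem and a diagonal argument now give a subsequence and a field $u$ such that, for all $R$ and $T$,
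\begin{equation}\label{eq.conv}
\begin{aligned}
u^k(t)&\rightharpoonup u(t)&&\text{in }L^2(B_R),\text{ uniformly for }t\in[0,T],\\
\nabla u^k&\rightharpoonup\nabla u&&\text{in }L^2(B_R\times(0,T)),\\
u^k&\to u&&\text{in }L^3(B_R\times(0,T)).
\end{aligned}
\end{equation}
Items 1 and 5 of Definition~\ref{def.les} follow, and $u(0)=u_0$. By weak lower semicontinuity, $u$ satisfies \eqref{eq.uniform}, which implies \eqref{eq.bound}.

\medskip\noindent\emph{The pressure.}
By \eqref{eq.uniform} for $u$ and Lemma~\ref{lem.pressure}, we may define $p=G(u\otimes u)$ at every time. Given $R$ and $T$, choose $r$ with $T_r\ge T$. For $\rho\ge\max\{r,2R\}$, Lemma~\ref{lem.pressure} applies to $f=u^k\otimes u^k-u\otimes u$ with $\delta=2\delta_r$, and yields
\[
\|p^k-p\|_{L^{3/2}(B_R\times(0,T))}
\le C\|u^k\otimes u^k-u\otimes u\|_{L^{3/2}(B_\rho\times(0,T))}+\frac{CT^{2/3}\delta_rR^2}\rho .
\]
Letting $k\to\infty$ and then $\rho\to\infty$, we see that $p^k\to p$ in $L^{3/2}(B_R\times(0,T))$. Together with \eqref{eq.conv}, this allows us to pass to the limit in \eqref{eq.NSE} and in \eqref{eq.LEI}, using lower semicontinuity on the left side of the latter. This proves items 2 and 4.

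For item 6, set
\[
p_Q(t)=\int_{\R^3\setminus Q^{**}}K_{ij}(x_Q-y)(u_iu_j)(y,t)\,dy .
\]
Outside $Q^{**}$ the kernel is at most $(1+|y|)^{-3}$ times a constant depending on $Q$. Hence $p_Q\in L^\infty(0,T)$ by \eqref{eq.uniform} for $u$ and \eqref{eq.tail}. Subtracting $p_Q$ from $p=G(u\otimes u)$ gives \eqref{eq.expansion}.

\medskip\noindent\emph{The initial datum.}
For $k\ge2R$ we have $u_0^k=u_0$ on the support of $\chi_R$. Dropping the gradient term in \eqref{eq.local} for $(u^k,p^k)$ and letting $k\to\infty$, we obtain, for every $t>0$,
\[
\int|u(t)|^2\chi_R\le\int|u_0|^2\chi_R+\int_0^t\!\int\bigl(|u|^2\Delta\chi_R+(|u|^2+2p)\,u\cdot\nabla\chi_R\bigr).
\]
The last integrand is integrable on $\R^3\times(0,1)$, so its integral tends to $0$ as $t\to0^+$. By item 5, we also have $\int u(t)\cdot u_0\,\chi_R\to\int|u_0|^2\chi_R$. Expanding the square gives $\int|u(t)-u_0|^2\chi_R\to0$. This is item 3, and the proof is complete.
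\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BKO} A.~Balakrishna, I.~Kukavica, and W.~S.~O\.za\'nski, \emph{A unified theory of existence of suitable weak solutions to the 3D incompressible Navier-Stokes equations for non-decaying initial data}, arXiv:2510.17107.

\bibitem{Basson} A.~Basson, \emph{Solutions spatialement homog\`enes adapt\'ees au sens de Caffarelli, Kohn et Nirenberg des \'equations de Navier-Stokes}, Th\`ese, Universit\'e d'\'Evry, 2006.

\bibitem{BCT} Z.~Bradshaw, M.~Chernobai, and T.-P.~Tsai, \emph{Global Navier-Stokes flows in intermediate spaces}, arXiv:2310.15142.

\bibitem{BK1} Z.~Bradshaw and I.~Kukavica, \emph{Existence of suitable weak solutions to the Navier-Stokes equations for intermittent data}, J. Math. Fluid Mech. \textbf{22} (2020).

\bibitem{BKT} Z.~Bradshaw, I.~Kukavica, and T.-P.~Tsai, \emph{Existence of global weak solutions to the Navier-Stokes equations in weighted spaces}, Indiana Univ. Math. J. \textbf{71} (2022); arXiv:1910.06929.

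\bibitem{BT8} Z.~Bradshaw and T.-P.~Tsai, \emph{Global existence, regularity, and uniqueness of infinite energy solutions to the Navier-Stokes equations}, Comm. Partial Differential Equations \textbf{45} (2020); arXiv:1907.00256.

\bibitem{CKN} L.~Caffarelli, R.~Kohn, and L.~Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math. \textbf{35} (1982), 771--831.

\bibitem{DP} A.-L.~Dalibard and C.~Prange, \emph{Well-posedness of the Stokes-Coriolis system in the half-space over a rough surface}, Anal. PDE \textbf{7} (2014); arXiv:1304.6651.

\bibitem{FJ} P.~G.~Fern\'andez-Dalgo and O.~Jarr\'in, \emph{Weak-strong uniqueness in weighted $L^2$ spaces and weak suitable solutions in local Morrey spaces for the MHD equations}, arXiv:2002.10531.

\bibitem{FL} P.~G.~Fern\'andez-Dalgo and P.~G.~Lemari\'e-Rieusset, \emph{Weak solutions for Navier-Stokes equations with initial data in weighted $L^2$ spaces}, Arch. Ration. Mech. Anal. \textbf{237} (2020); arXiv:1906.11038.

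\bibitem{KiSe} N.~Kikuchi and G.~Seregin, \emph{Weak solutions to the Cauchy problem for the Navier-Stokes equations satisfying the local energy inequality}, Amer. Math. Soc. Transl. Ser.~2 \textbf{220} (2007), 141--164.

\bibitem{LS} O.~A.~Ladyzhenskaya and V.~A.~Solonnikov, \emph{Determination of solutions of boundary value problems for stationary Stokes and Navier-Stokes equations having an unbounded Dirichlet integral}, Zap. Nauchn. Sem. LOMI \textbf{96} (1980), 117--160.

\bibitem{LR} P.~G.~Lemari\'e-Rieusset, \emph{Recent developments in the Navier-Stokes problem}, Chapman \& Hall/CRC, 2002.

\bibitem{LR2} P.~G.~Lemari\'e-Rieusset, \emph{The Navier-Stokes problem in the 21st century}, CRC Press, 2016.

\bibitem{leray} J.~Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. \textbf{63} (1934), 193--248.

\bibitem{LeSh} T.~M.~Leslie and R.~Shvydkoy, \emph{The energy measure for the Euler and Navier-Stokes equations}, Arch. Ration. Mech. Anal. \textbf{230} (2018); arXiv:1705.04420.

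\bibitem{Simon} J.~Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. (4) \textbf{146} (1987), 65--96.

\bibitem{Stein} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Tsai} T.-P.~Tsai, \emph{Lectures on Navier-Stokes equations}, Graduate Studies in Mathematics \textbf{192}, American Mathematical Society, 2018.

\end{thebibliography}

\end{document}
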